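# The exact nonlinear growth exponent of modulational instability in nonlocal Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulational instability (MI) of a plane wave in a nonlocal Kerr medium is studied for perturbations of arbitrary size and over unlimited propagation distances. The response function is any even, integrable function with a finite first moment, and the nonlinearity has either sign. It is proved that every $H^1$ perturbation exists globally and that its growth exponent never exceeds the maximal linear gain $\Gamma$. For generic perturbations the exponent equals $\Gamma$. In the focusing case generic perturbations therefore grow without bound, whatever the response, and for Gaussian and exponential responses an optimal bound is found at each finite distance. In the defocusing case no perturbation, however large, grows exponentially at or below the linear threshold. Finally, responses with a local component are treated, and collapse on a plane-wave background is excluded in two transverse dimensions.

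## I. Introduction

Modulational instability breaks up uniform waves in optics, fluids, plasmas and Bose–Einstein condensates. Its strength is usually measured by a linear gain, which is derived for perturbations much weaker than the background. We ask what this gain says once the perturbation is no longer weak. The model is the nonlocal nonlinear Schrödinger (NLS) equation

$$i\psi_z+\tfrac12\psi_{xx}+s\,(R*|\psi|^2)\,\psi=0, \tag{1}$$

with $s=1$ for a focusing and $s=-1$ for a defocusing medium. The response $R$ is real and even, and

$$\int R\,dx=1,\qquad \int(1+|x|)\,|R|\,dx<\infty. \tag{2}$$

It need not be positive, bounded or smooth.

The linear theory is due to Wyller, Krolikowski, Bang and Rasmussen [1,2]. They showed that a focusing medium always has a gain band. A defocusing medium has one only if the spectrum of $R$ changes sign and a threshold is exceeded.

Several nonlinear results have appeared since. On a torus, plane waves of Hartree equations are orbitally stable for weak coupling [3]. For a broad class of dispersive models, linear MI amplifies a perturbation of size $\delta$ to a fixed size over a distance of order $|\ln\delta|$ [4]. For defocusing nonlocal models with a positivity condition on the kernel, de Laire [5] proved global existence on a nonzero background, with growth bounds that are not tied to the linear gain. Lewin and Nam [6] showed that a sign-changing spectrum makes the uniform state cease to be a ground state at high density.

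More is known about the local, integrable equation. Inverse scattering describes the nonlinear stage of MI for a class of rapidly decaying perturbations [7]. Global existence for general Sobolev perturbations was listed as open in [8]. Global solutions have recently been obtained for $W^{5,\infty}$ data by Kotani, Wang, Xu and Zhang [9], and in the one-dimensional Zhidkov space by Athanassoulis [10]. We have not compared our a priori estimate in Sec. II A with the proof in [10], and claim no priority for that estimate or for the local case.

The present paper determines the growth exponent of the full nonlinear problem for every response satisfying (2). To our knowledge this is new. It extends the classification of [1] from infinitesimal perturbations to perturbations of any size.

## II. Finite-amplitude MI in the nonlocal NLS equation

Let $\rho_0>0$ and $\omega_0=\frac12k_0^2-s\rho_0$, and write

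$$\psi=\sqrt{\rho_0}\;\Psi(x-k_0z,z)\,e^{i(k_0x-\omega_0z)},\qquad \Psi=1+w.$$

With $\mu=s\rho_0R$, Eq. (1) becomes, without approximation,

$$iw_z+\tfrac12w_{xx}+V(1+w)=0,\qquad V=\mu*\eta,\qquad \eta=|\Psi|^2-1=2\,\mathrm{Re}\,w+|w|^2. \tag{3}$$

The linearization acts on the Fourier transforms of $(\mathrm{Re}\,w,\mathrm{Im}\,w)$ through the matrix

$$\mathsf A(k)=\begin{pmatrix}0&k^2/2\\ 2\hat\mu(k)-k^2/2&0\end{pmatrix}.$$

Its eigenvalues $\pm\lambda$ [1,2] and the maximal gain are given by

$$\lambda^2(k)=k^2\Big[\hat\mu(k)-\tfrac14k^2\Big],\qquad \Gamma=\max_k|\mathrm{Re}\,\lambda(k)|. \tag{4}$$

We write $\|\cdot\|$ for the $L^2$ norm and set

$$K=\|w_x\|^2,\qquad P=\|\eta\|^2,\qquad X=\|w\|_{H^1}+\|\eta\|.$$

The growth exponent of a function $f\ge0$ is $\chi[f]=\limsup_{z\to\infty}z^{-1}\ln(1+f(z))$.

The arguments of Secs. II A–D apply to any real, even, finite measure $\mu$ with a finite first moment. We put

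$$a_0=\int d|\mu|,\qquad c=\max\Big\{0,\ \limsup_{|k|\to\infty}\hat\mu(k)\Big\}.$$

Under (2), $c=0$ by the Riemann–Lebesgue lemma. The following standard properties will be used.

1. The map $w\mapsto V(1+w)$ is Lipschitz on bounded subsets of $H^1$. Each $w_0\in H^1$ therefore gives a unique solution, continuous in $z$ with values in $H^1$. It depends continuously on $w_0$ and continues as long as $\|w\|_{H^1}$ stays bounded.

2. The current $J=\mathrm{Im}(\bar\Psi w_x)$ satisfies $\eta_z+J_x=0$. Both $K$ and $\int\eta V$ have derivative $2\int V_xJ$, so $E=K-\int\eta V$ is conserved.

3. For real, compactly supported Lipschitz $\zeta$, Eq. (3) and property 2 give
$$\Big|\frac{d}{dz}\|w\|\Big|\le\|V\|,\qquad \Big|\frac d{dz}\|\zeta\Psi\|\Big|\le\|\zeta'w_x\|. \tag{5}$$

4. The linearized propagator $U(z)$ has norm at most $C(1+z)e^{\Gamma z}$ on $L^2$. Indeed, its symbol is $\cosh\lambda z+\mathsf A\lambda^{-1}\sinh\lambda z$. This is uniformly bounded for $k^2\ge8a_0$, where $\lambda$ is imaginary and $|\lambda|^2\ge k^4/8$. For the other $k$, use $|\lambda^{-1}\sinh\lambda z|\le ze^{\Gamma z}$.

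5. Let $\Delta$ be an interval of length at most one, starting at $z_0$. If $iv_z+\frac12v_{xx}+2\mu*\mathrm{Re}\,v=F+G$ on $\Delta$, then
$$\|v\|_{S(\Delta)}:=\|v\|_{L^\infty_zL^2_x}+\|v\|_{L^4_zL^\infty_x}\le C\big(\|v(z_0)\|+\|F\|_{L^1_zL^2_x}+\|G\|_{L^{4/3}_zL^1_x}\big). \tag{6}$$
For $\mu=0$ this is the one-dimensional Strichartz estimate [11]. The convolution term is bounded on $L^2$ and is absorbed on short subintervals.

**Theorem 1.** *Let $R$ satisfy (2), $s=\pm1$ and $\rho_0>0$.*

*(a) Every $w_0\in H^1(\mathbb R)$ gives a global solution of (3). For each $\varepsilon>0$ there is a constant $C$, depending also on $w_0$, such that*
$$\|w(z)\|_{H^1}+\|\eta(z)\|\le Ce^{(\Gamma+\varepsilon)z},\qquad z\ge0.$$

*(b) Let $\Gamma>0$. For each $w_0$ in a dense subset of $H^1$ there is $\delta_0>0$ such that*
$$\min\{\|w(z)\|,\|\eta(z)\|\}\ge\delta_0(1+z)^{-2}e^{\Gamma z},\qquad z\ge0.$$
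*Moreover, $\chi[\|w\|]=\chi[\|\eta\|]=\Gamma$ on a dense $G_\delta$ subset of $H^1$.*

"Generic" will always refer to this dense $G_\delta$ set.

### A. Global existence

The energy $E$ is in general not coercive. We supplement it with the power that has crossed each point $x$.

Fix $0<\varepsilon\le1$. Let $h$ be the part of $\eta(0)$ with wavenumbers $|k|<k_1$, where $k_1>0$ is so small that $\|h\|\le\varepsilon$ and $\|h\|_\infty\le\varepsilon$. Then $\eta(0)-h=\partial_xu_0$ for a real $u_0\in H^2$. Define

$$u(z)=u_0-\int_0^zJ\,dz',\qquad W=\|u\|.$$

Then $u$ is $C^1$ in $z$ with values in $L^2$, and $u_x=\eta-h\in H^1$. Since $\int u^2u_x=0$,

$$\int u^2|\Psi|^2=\int u^2(1+h+u_x)\le(1+\varepsilon)W^2, \tag{7}$$

however large the intensity has become.

Put $p=P-\int h\eta$. The integral $\int u\bar\Psi w_x$ has real part $\frac12\int u\eta_x=-p/2$ and imaginary part $\int uJ=-WW'$. The Cauchy–Schwarz inequality and (7) give

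$$W^2W'^2+\tfrac14p^2\le(1+\varepsilon)W^2K. \tag{8}$$

This is a form of the uncertainty principle on a nonzero background. It is related to the HWI inequality [12], and $W^2$ is related to the bilinear virial functionals of [13].

Since $|\int h\eta|\le\frac\varepsilon2(P+1)$, we have $P\le(1+\varepsilon)|p|+\varepsilon$. Suppose that $K\le aP+B(z)$ with $a,B\ge0$. Insert these bounds in (8) and maximize over $|p|$. This yields

$$W'^2\le(1+\varepsilon)^4a^2W^2+2(a+B). \tag{9}$$

The inequality holds almost everywhere, because $W$ is locally Lipschitz and $W'=0$ almost everywhere on its zero set.

By energy conservation we may take $a=a_0$ and $B=|E|$. So $W$ grows at most exponentially. Equation (8) also gives $P\le6WK^{1/2}+1$. Together with $K\le a_0P+|E|$, this implies

$$K^{1/2}+P^{1/2}\le C(1+W). \tag{10}$$

Finally, $\|V\|\le a_0P^{1/2}$, so (5) bounds $\|w\|$. The solution is therefore global, and $\chi[X]<\infty$.

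### B. Reduction to the $L^2$ norm

Next we prove

$$\chi[X]\le\max\{c,\chi[\|w\|]\}. \tag{11}$$

Let $\omega*f$ denote the average of $f$ over $[x,x+r]$. For $r=r(\varepsilon)$ small enough, $\hat\mu\le c+\varepsilon+C|\hat\omega|^2$ for all $k$. With $m=\omega*|w|^2$, Plancherel's theorem gives

$$K\le|E|+(c+\varepsilon)P+C\big(\|w\|^2+\|m\|^2\big).$$

To estimate $m$, let $f=\omega*u_x=[u(x+r)-u(x)]/r$. Because $(y_2-y_1)^3\le4(y_2^3-y_1^3)$ for $y_2\ge y_1$,

$$r^3f_+(x)^3\le12\int_x^{x+r}u^2(u_x)_+.$$

Now $\int u^2u_x=0$ and $u_x=\eta-h\ge-2$. Hence $\int u^2(u_x)_+=\int u^2(u_x)_-\le2W^2$, and integration in $x$ gives

$$\int f_+^3\le24r^{-2}W^2.$$

Pointwise, $|w|^2\le2\eta+4\le2u_x+6$. Thus $m\le2f+6$, and $m\le4f$ wherever $m\ge12$. Since $\int m=\|w\|^2$,

$$\|m\|^2\le12\|w\|^2+\|w\|\Big(64\int f_+^3\Big)^{1/2}\le C_\varepsilon\big(\|w\|^2+\|w\|W\big).$$

We may therefore use (9) with $a=c+\varepsilon$ and $B=\varepsilon^2W^2+C_\varepsilon(1+\|w\|^2)$. This gives

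$$W'\le\big[(1+\varepsilon)^2(c+\varepsilon)+2\varepsilon\big]W+C_\varepsilon(1+\|w\|).$$

By Gronwall's inequality, $\chi[W]$ is at most the larger of the square bracket and $\chi[\|w\|]$. By (10), the same holds for $\chi[X]$. As $X$ does not depend on $\varepsilon$, letting $\varepsilon\to0$ proves (11).

### C. Spreading of the nonlinear region

The central estimate is the following. If $\beta>\gamma>\Gamma$ and $X(z)\le Ce^{\beta z}$, then for all $T,L\ge1$

$$\|w(T)\|^2\le CT^2L^{17/9}M,\qquad M=e^{2\gamma T}+L^{-2}e^{2\beta T}. \tag{12}$$

What matters is that $17/9<2$. To prove (12) we cut the line into blocks of length $L$. We then count the blocks where nonlinear behaviour can begin, and bound the speed at which it spreads. All constants are independent of $T$, $L$ and the block.

*Localization.* Let $I_j=[jL,(j+1)L]$. Let $I_j^*$ and $I_j^{**}$ be the unions of the three and the five blocks centred on $I_j$. Fix $\varphi\in C_c^\infty(-1,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[0,1]$. Set

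$$\varphi_j=\varphi(x/L-j),\qquad v_j=\varphi_jw,\qquad d_j=\varphi_jV-\mu*(\varphi_j\eta),$$

so that

$$\varphi_jV=2\mu*\mathrm{Re}\,v_j+\mu*(\bar wv_j)+d_j. \tag{13}$$

The commutator is $d_j(x)=\int[\varphi_j(x)-\varphi_j(x-y)]\,\eta(x-y)\,d\mu(y)$, and $\sum_j|\varphi_j(x)-\varphi_j(x-y)|^2\le Cy^2/L^2$. Minkowski's inequality and the finite first moment give $\sum_j\|d_j\|^2\le CP/L^2$.

Define

$$\kappa_j(z)=\|w\|_{H^1(I_j^{**})}+L\|d_j\|,$$

$$H_j=e^{\gamma T}\|w_0\|_{L^2(I_j^{**})}+\frac1L\Big(\int_0^Te^{2\gamma(T-z)}\kappa_j^2\,dz\Big)^{1/2}.$$

Then $\sum_j\kappa_j^2\le CX^2$, and hence

$$\sum_jH_j^2\le CM. \tag{14}$$

Let $Q\subset I_j^*$ be an interval of length $\ell\in[1,L]$. Applying (5) with $\zeta=(1-\mathrm{dist}(x,Q)/\ell)_+$ gives

$$\|w(z)\|_{L^2(Q)}\le3\ell^{1/2}+2T^{1/2}(L/\ell)H_j,\qquad 0\le z\le T. \tag{15}$$

We now show that there are constants $\theta\in(0,1]$ and $A\ge1$ for which the next two statements hold.

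*(i) Linear regime. If $\|w(z)\|_{L^2(I_j^*)}\le2\theta$ on $[0,z_1]\subset[0,T]$, then $\|v_j(z)\|\le AH_j$ on $[0,z_1]$.*

By (3) and (13), $v_j$ solves the equation of property 5 with

$$F=\varphi_j'w_x+\tfrac12\varphi_j''w-d_j,\qquad G=-\mu*(\bar wv_j)-\varphi_jVw.$$

We have $\|F\|\le C\kappa_j/L$. The hypothesis gives

$$\|\bar wv_j\|_1\le2\theta\|v_j\|,\qquad \|\bar wv_j\|\le2\theta\|v_j\|_\infty,\qquad \|\varphi_jVw\|_1\le2\theta\|\varphi_jV\|.$$

With (13) it follows that $\|G\|_1\le C\theta(\|v_j\|+\|v_j\|_\infty+\kappa_j/L)$.

For integers $0\le l\le z_1$, let $\Delta_l=[l,l+1]\cap[0,z_1]$ and $S_l=\|v_j\|_{S(\Delta_l)}$. Choose $\gamma_1\in(\Gamma,\gamma)$. Split the forcing among the intervals $\Delta_l$, estimate each piece by (6), and propagate it by property 4. This gives

$$S_n\le Ce^{\gamma_1n}\|v_j(0)\|+C\sum_{l\le n}e^{\gamma_1(n-l)}\Big(\theta S_l+L^{-1}\|\kappa_j\|_{L^2(\Delta_l)}\Big).$$

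By the definition of $H_j$, both $\|v_j(0)\|$ and $e^{-\gamma l}L^{-1}\|\kappa_j\|_{L^2(\Delta_l)}$ are at most $Ce^{-\gamma T}H_j$. Summing the geometric series, we find that the finite number $S=\max_ne^{-\gamma n}S_n$ obeys

$$S\le Ce^{-\gamma T}H_j+C\theta S.$$

Choosing $\theta$ with $C\theta\le\frac12$ proves (i).

*(ii) Short steps. Let $\tau=T^{-1}L^{-8/9}$ and $H_j\le1$. If $0\le z_1\le z_2\le T$ and $z_2-z_1\le\tau$, then $\|v_j(z_2)\|\le A(\|v_j(z_1)\|+H_j)$.*

No smallness of $w$ is assumed here. We write the equation as

$$i\partial_zv_j+\tfrac12\partial_x^2v_j+Vv_j=\varphi_j'w_x+\tfrac12\varphi_j''w-\varphi_jV.$$

Put $y(z)=\|w\|_{L^\infty(I_j^*)}$. Since $V$ is real, (13) gives

$$\frac d{dz}\|v_j\|\le C\kappa_j/L+C(1+y)\|v_j\|.$$

On intervals of length at least one, $\|w\|_{L^\infty(Q)}^2\le3\|w\|_{L^2(Q)}\|w\|_{H^1(Q)}$. Taking $\ell=L^{2/3}$ in (15), we get $y^2\le CT^{1/2}L^{1/3}\kappa_j$. Also $\int_0^T\kappa_j^2\le L^2$. Hölder's inequality then gives

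$$\int_{z_1}^{z_2}y\,dz\le CT^{1/4}L^{1/6}\,\tau^{3/4}L^{1/2}\le C.$$

Since $\int_{z_1}^{z_2}\kappa_j/L\le H_j$, Gronwall's inequality proves (ii).

*Counting the blocks.* Call $j$ a seed if $H_j>\theta/(2A^2)$. By (14) there are at most $CM$ seeds. We claim that if the index $j$ is at distance greater than $n$ from every seed, then

$$\|v_j(z)\|\le\theta\quad\text{for }0\le z\le\min\{n\tau,T\}.$$

For $n=0$ this follows from $\|v_j(0)\|\le H_j$. Assume the claim for $n$, and let $j$ be at distance greater than $n+1$ from every seed. The claim applies to $j-1$, $j$ and $j+1$, so $\|w\|_{L^2(I_j^*)}\le\sqrt3\,\theta$ up to $\min\{n\tau,T\}$. By (i), $\|v_j\|\le AH_j$ there. By (ii), $\|v_j\|\le2A^2H_j\le\theta$ during the next step. This proves the claim.

Take $n=\lceil T/\tau\rceil\le2T^2L^{8/9}$. For blocks at distance greater than $n+1$ from all seeds, (i) applies on all of $[0,T]$ and gives $\|w(T)\|_{L^2(I_j)}\le AH_j$.

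There are at most $CT^2L^{8/9}M$ other blocks. On each of them, (15) with $\ell=L$ gives $\|w(T)\|_{L^2(I_j)}^2\le18L+8TH_j^2$. Summing over all blocks and using (14) proves (12).

*Proof of Theorem 1(a).* Choose $L=e^{(\beta-\gamma)T}$ in (12). Then $M=2e^{2\gamma T}$, and

$$\chi[\|w\|]\le\frac{\gamma+17\beta}{18}.$$

Suppose that $\beta_*=\chi[X]$, which is finite, exceeds $\max\{\Gamma,c\}$. Letting $\beta\downarrow\beta_*$ and $\gamma\downarrow\Gamma$ gives $\chi[\|w\|]<\beta_*$. This contradicts (11). Hence

$$\chi[X]\le\max\{\Gamma,c\}, \tag{16}$$

which is part (a) because $c=0$. ∎

### D. Attainment of the linear gain

We use wave packets at the most unstable wavenumber, as in [4], and superpose infinitely many of them on an arbitrary solution.

Let $\lambda(k_*)=\Gamma>0$. Take a real Schwartz function $\zeta$ with $\|\zeta\|^2=2$ and compactly supported Fourier transform, and set

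$$g_n(x)=\Big(1+\frac{2i\Gamma}{k_*^2}\Big)n^{-1/2}\zeta(x/n)\cos k_*x.$$

These functions are bounded in $H^1$. They tend to zero in $W^{1,\infty}$ and weakly in $L^2$. Also $\|\mathrm{Re}\,g_n\|\to1$ and $\lim\|g_n\|>1$.

Fix a solution $w$ and numbers $Z,\delta>0$, and put $f_n=\delta e^{\Gamma z}g_n$. The vector $(1,2\Gamma/k_*^2)$ is an eigenvector of $\mathsf A(\pm k_*)$ with eigenvalue $\Gamma$, and the spectrum of $g_n$ shrinks to $\pm k_*$. So $f_n$ solves the linearized equation up to an error that tends to zero in $C([0,Z];H^1)$.

The nonlinear terms of (3) at $w+f_n$ and at $w$ also differ by $o(1)$ in this space. Indeed, every term of the difference has a factor $f_n$ or $\bar f_n$, which we estimate in $W^{1,\infty}$, and at least one further factor bounded in $H^1$. Convolution with $\mu$ is bounded on both spaces.

By Gronwall's inequality, the solution with initial value $w_0+\delta g_n$ is $w+f_n+o(1)$ in $C([0,Z];H^1)$. Its intensity deviation is $\eta+2\,\mathrm{Re}f_n+o(1)$ in $C([0,Z];L^2)$. The scalar products of $g_n$ with $w(z)$ and $\eta(z)$ tend to zero uniformly, because these trace out compact subsets of $L^2$.

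Consequently, for large $n$, adding $\delta g_n$ to the initial value raises both $\|w(z)\|^2$ and $\|\eta(z)\|^2$ by at least $\delta^2e^{2\Gamma z}$ throughout $[0,Z]$.

*Proof of Theorem 1(b).* Start from any $w_0$ and any $\delta_0>0$. Apply this step successively with $Z=N$ and $\delta=\delta_0N^{-2}$, for $N=1,2,\dots$. The initial values converge in $H^1$ to a limit within $C\delta_0$ of $w_0$.

For $z\in[N-1,N]$, every iterate from the $N$th onward has both norms at least $\delta_0N^{-2}e^{\Gamma z}$. By continuous dependence, so does the limit. This proves the first assertion.

For each $N$, consider the initial values for which both norms exceed $z^{-3}e^{\Gamma z}$ at some $z>N$. This set is open and contains the dense set just constructed. On the intersection over $N$ both exponents are at least $\Gamma$, and by part (a) they equal $\Gamma$. ∎

### E. The focusing case ($s=1$)

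Here $\hat\mu(0)=\rho_0$, so $\Gamma>0$ for every response. Theorem 1 shows that generic perturbations never saturate in $L^2$. This includes the square pulse response with any number of gain bands.

For a large class of responses there is also an optimal bound at finite distance.

**Theorem 2.** *Let $s=1$ and let $R$ satisfy (2). Suppose that $\hat R>0$ and that $\nu(k)=-k\hat R'(k)/\hat R(k)$ is nondecreasing for $k\ge0$. Let $w_0\in H^1$ satisfy $\eta(0)=\partial_xu_0$ with $u_0\in L^2$. Then $W=\|\partial_x^{-1}\eta\|$ obeys*

$$W(z)\le W(0)e^{\Gamma z}+\sqrt{\max\{E,0\}}\;\frac{\sinh\Gamma z}{\Gamma}, \tag{17}$$

*and $X(z)\le Ce^{\Gamma z}$.*

*Proof.* Put $q=k^2$ and $g(q)=q\hat\mu(k)$, so that $\lambda^2=g-q^2/4$. Then $g'=\hat\mu\,(1-\nu/2)$. Since $\nu\ge\nu(0)=0$, the function $\hat\mu$ is nonincreasing. Thus $g'$ is nonincreasing while it is positive, and stays nonpositive afterwards.

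It follows that $g'(q)=q/2$ has exactly one root $q_*>0$, which is the unique maximum of the gain. With $a=q_*/2$ and $b=g(q_*)-aq_*$ we have

$$g(q)\le aq+b\quad(q\ge0),\qquad a^2+b=\Gamma^2.$$

By Plancherel's theorem, $K\le E+aP+bW^2$. We may take $h=0$, $\varepsilon=0$ and $p=P$ in (8), so

$$W'^2\le E+bW^2+aP-\frac{P^2}{4W^2}\le E+\Gamma^2W^2.$$

The right side of (17) is a supersolution of $y'=(\max\{E,0\}+\Gamma^2y^2)^{1/2}$, which proves (17). The bound on $X$ follows from (10) and (5). ∎

The Gaussian response has $\hat R=e^{-\sigma^2k^2/4}$ and $\nu=\sigma^2k^2/2$. The exponential response has $\hat R=(1+\sigma^2k^2)^{-1}$ and $\nu=2\sigma^2k^2/(1+\sigma^2k^2)$. Both qualify for every width $\sigma$.

As an example, take a pure phase modulation $\Psi(0)=e^{i\vartheta}$, with real $\vartheta\in H^1$ of any size. Then (17) reads

$$W(z)\le\|\vartheta_x\|\,\frac{\sinh\Gamma z}{\Gamma}.$$

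The factor $\sinh(\Gamma z)/\Gamma$ is optimal for each $z$. In the small-amplitude limit one has $|\hat u|=|k\hat\vartheta\,\lambda^{-1}\sinh\lambda z|$, and $\hat\vartheta$ may be concentrated near $\pm k_*$.

### F. The defocusing case ($s=-1$)

By (4), $\Gamma>0$ exactly when

$$\rho_0>\rho_c=\inf_{\hat R(k)<0}\frac{k^2}{4|\hat R(k)|},$$

with $\rho_c=\infty$ if $\hat R\ge0$. For the square pulse of half-width $\sigma$,

$$\rho_c\sigma^2=\min_{y>0,\ \sin y<0}\frac{y^3}{4|\sin y|}.$$

When $\hat R$ changes sign the interaction energy is indefinite, so a large perturbation might be expected to trigger exponential growth below $\rho_c$. Theorem 1 excludes this. For $\rho_0\le\rho_c$, threshold included, every $H^1$ perturbation grows more slowly than any exponential. For $\rho_0>\rho_c$, generic perturbations have exponent exactly $\Gamma$.

## III. Generalized response functions

### A. Responses with a local component

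Finite weighted means of responses satisfying (2), as considered in [1], are already covered by Theorem 1. Now let $R=f_0\delta+R_1$ have total integral one, where $R_1$ is real and even and $(1+|x|)R_1\in L^1$. Then $c=\max\{0,s\rho_0f_0\}$.

Global existence, the bound (16) and the lower bound of Sec. II D remain valid. Theorem 1 therefore holds whenever $s\rho_0f_0\le\Gamma$. This includes:

- all defocusing media with $f_0\ge0$;
- all focusing media with $f_0\ge0$ and $\hat R_1\ge0$, since then $\lambda^2\ge\rho_0^2f_0^2$ at $k^2=2\rho_0f_0$.

If $s\rho_0f_0>\Gamma$, we obtain only that the generic exponent lies between $\Gamma$ and $s\rho_0f_0$.

### B. Responses in two transverse dimensions

Nonlocality is known to arrest the collapse of beams of finite power [14]. That argument relies on the conserved power, and fails when a plane wave supplies an unlimited reservoir. The conclusion nevertheless holds.

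**Theorem 3.** *Consider (3) on $\mathbb R^2$, with $w_{xx}$ replaced by $\nabla^2w$ and $s=\pm1$. Let $R$ be real and even, with $\int R=1$ and*
$$|R(x)|\le C_0(1+|x|)^{-3}+C_1\ln_+(1/|x|).$$
*Then every $w_0\in H^1(\mathbb R^2)$ gives a global solution. It satisfies $\|w\|_{H^1}\le Ce^{Cz}$ if $C_1=0$, and $\|w\|_{H^1}\le Ce^{Cz^2}$ in general.*

The Gaussian, exponential and top-hat responses have $C_1=0$. The diffusive response $K_0(|x|/\sigma)/(2\pi\sigma^2)$ is covered with $C_1>0$.

*Proof.* We have $R\in L^1\cap L^2$ and $H^1\subset L^4$. Young's inequality gives $V\in L^2\cap L^\infty$ and $\nabla V\in L^2\cap L^4$, with Lipschitz dependence on $w$ in bounded subsets of $H^1$. So properties 1–3 hold as before.

For the unit lattice squares $Q$, put

$$m_Q=\int_Q|w|^2,\qquad \Lambda^2=\sum_Qm_Q^2,\qquad D(z)=\int_0^z(1+K^{1/2})\,dz',\qquad Y=2+\|w\|+D.$$

We first show that $\Lambda\le CY$. The argument uses the dual form of dynamical optimal transport [15]. Related interpolation inequalities appear in [16].

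Fix $Z>0$ in the interval of existence. Let $t(z)=D(z)/D(Z)$ and $a_Q=\frac1{102}\int_Q|\Psi(Z)|^2$. Only finitely many squares have $a_Q\ge1$. With the sum and the maximum taken over these squares, define

$$\alpha^2=\sum a_Q^2,\qquad f(x,z)=\max_Q\Big(a_Q\,(2-t(z))-\sqrt{a_Q}\;\mathrm{dist}(x,Q)\Big)_+,$$

and set both to zero if there are no such squares. The function $f$ is Lipschitz and compactly supported in $x$, and $f_z\le-t'|\nabla f|^2$ almost everywhere. The continuity equation gives

$$\Big[\int f|\Psi|^2\Big]_0^Z\le\int_0^Z\!\!\int\Big(-t'|\nabla f|^2|\Psi|^2+|\nabla f||\Psi||\nabla w|\Big)\le\int_0^Z\frac{K}{4t'}\le\frac{D(Z)^2}4.$$

At $z=Z$ we have $f\ge a_Q$ on $Q$, so $\int f|\Psi|^2\ge102\alpha^2$. At $z=0$, the term belonging to $Q$ is at most $2a_Q$ and is supported in a square of side $5\sqrt{a_Q}$. Using $|\Psi|^2\le2+2|w|^2$, we get

$$\int f|\Psi|^2\Big|_{z=0}\le100\alpha^2+4\alpha\|w_0\|^2\le101\alpha^2+4\|w_0\|^4.$$

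Hence $\alpha^2\le\frac14D^2+4\|w_0\|^4$. Every square satisfies $m_Q\le206\max\{1,a_Q\}$. Therefore $\Lambda^2\le206\|w\|^2+206^2\alpha^2\le CY^2$.

Next, the bound on $R$ gives

$$\|\mu*(1_Q|w|^2)\|_{L^2(Q')}\le C\,(1+\mathrm{dist}(Q,Q'))^{-3}\,m_Q.$$

By Young's inequality for sequences, $\|\mu*|w|^2\|\le C\Lambda$. So $\|V\|\le CY$, and the quadratic and cubic terms of $\int\eta V$ are at most $CY^2$.

In the quartic term we split the kernel at $|x|=r\le\frac12$. The inner part has $L^1$ norm at most $Cr$, and $\|w\|_4^4\le C\|w\|^2K$. Thus

$$K\le|E|+CY^2+C\big(1+C_1\ln(1/r)\big)\Lambda^2+Cr\|w\|^2K.$$

Take $r=r_0Y^{-2}$, with $r_0$ small enough that the last term is at most $K/2$. Then $K\le CY^2(1+C_1\ln Y)$. By (5),

$$Y'\le CY(1+C_1\ln Y)^{1/2}.$$

Integration gives the stated bounds, and hence global existence. ∎

## IV. Conclusion

The maximal gain obtained from the dispersion relation (4) governs the nonlocal NLS equation far beyond the linear stage. The results extend those of [1] as follows.

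- For every response satisfying (2) and either sign of the nonlinearity, all $H^1$ perturbations exist globally with growth exponent at most $\Gamma$. Generic perturbations have exponent exactly $\Gamma$.
- In the focusing case, no such response prevents unbounded growth. For Gaussian and exponential responses, the linear amplification factor of a phase modulation is an optimal bound at every amplitude and distance.
- In the defocusing case, the linear threshold is the exact threshold for exponential growth of perturbations of any size.
- In two transverse dimensions, the bounded and logarithmic responses of Theorem 3 exclude collapse on a plane-wave background.

The growth is measured in norms integrated over the whole line, and it does not imply that the peak intensity grows. The lower bound uses slowly decaying tails, so rapidly decaying perturbations may have a smaller exponent. The exact exponent is not determined here in two dimensions, or when a local component has $s\rho_0f_0>\Gamma$.
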